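\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vac}{\Omega_f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hydrogen binding energy in QED: a short proof]
{A short proof of the expansion of the binding energy for Hydrogen in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

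\begin{abstract}
We give a short, self-contained proof of the theorem of Barbaroux, Chen, Vougalter and Vugalter which expands the hydrogen binding energy in the spinless Pauli--Fierz model through the order $\alpha^5\log\alpha^{-1}$. We improve the remainder from $o(\alpha^5\log\alpha^{-1})$ to $O(\alpha^5)$ and correct the printed values of the coefficients. A diamagnetic inequality removes the photons of energy below a multiple of $\alpha^2$. One trial state then gives both the upper and the lower bound.
\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger operator $-\Delta-\alpha/|x|$ binds an electron with energy $\alpha^2/4$, where $\alpha$ is the fine structure constant. Once the electron is coupled to the quantized radiation field, the binding energy becomes the difference $\Sigma_0-\Sigma$ between the lowest energies of the Pauli--Fierz Hamiltonian without and with the nucleus. Photons are massless, so neither energy is isolated in the spectrum, and regular perturbation theory does not apply.

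Ground states for this model were constructed in \cite{BFS,GLL}, and the field was shown to enhance binding in \cite{HVV,CVV}. For scalar bosons the first correction to the binding energy was found in \cite{HHS}. Hainzl and Seiringer \cite{HS} derived Bethe's formula \cite{Bethe} in a regime where the strength of the Coulomb potential stays fixed as $\alpha\to0$. Bach, Fr\"ohlich and Pizzo \cite{BFP} obtained expansions to all orders, with coefficients and an ultraviolet cutoff that depend on $\alpha$.

For a fixed cutoff, Barbaroux, Chen, Vougalter and Vugalter \cite{BCVV} established an expansion
\begin{equation}\label{eq:intro}
 \Sigma_0-\Sigma=\frac{\alpha^2}{4}+e^{(1)}\alpha^3+e^{(2)}\alpha^4+e^{(3)}\alpha^5\log\alpha^{-1}+o(\alpha^5\log\alpha^{-1})
\end{equation}
with $e^{(3)}\neq0$. In particular the binding energy is not analytic in $\alpha$. Their proof is the only one we know. It uses photon number bounds, exponential decay of the ground state, the renormalization group analysis of \cite{Chen} and the expansion of the self-energy in \cite{BCVV1}. It then splits the ground state twice, with increasing precision, and estimates all the resulting cross terms. The same strategy gives the order $\alpha^3$ for an electron with spin \cite{BV}.

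The aim of this paper is to prove \eqref{eq:intro}, with remainder $O(\alpha^5)$, without any of these ingredients. We use only textbook operator theory and the Trotter--Kato product formula.

The coefficients as printed in \cite{BCVV} need correction, so the theorem we prove is the corrected one. The error in $e^{(1)}$ was pointed out in \cite{BV}. Remark~\ref{rem:constants} lists the changes. Appendix~\ref{app} shows that the final energy formula of \cite{BCVV}, when evaluated, gives our values.

\subsection*{Organization of the proof}
The proof has three steps.

\underline{Removal of the soft photons.} Without normal ordering, coupling further photon modes to the electron cannot lower the energy. Deleting the modes with $|k|<\sigma$ therefore changes $\Sigma$ and $\Sigma_0$ by at most the normal ordering constant of these modes, which is $O(\alpha\sigma^2)$. We take for $\sigma$ a large multiple of $\alpha^2$. The error is then $O(\alpha^5)$, and both problems have a spectral gap of order $\alpha^2$. The monotonicity is a form of the diamagnetic inequality and rests on the positivity found by Hiroshima \cite{Hi96,Hi00}; see also \cite{Spohn}. We include a proof.

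\underline{Mass renormalization.} Let $\Psi_0$ be the ground state of the free electron at rest. We construct the first order response $\phi_j$ of $\Psi_0$ to a small total momentum. It renormalizes $-\Delta$ to $-(1-\mu)\Delta$. The main part of $\phi_j$ is a field operator applied to $\Psi_0$ itself, so $\mu$ can be computed from commutators, in which the self-energy cancels exactly. A finite version of this variation of $\Psi_0$ is used by Futakuchi \cite{Fu} to bound the effective mass from below. The second order perturbative calculation of that mass is in \cite{HiSp}.

\underline{The trial state.} Let $u$ be the Coulomb ground state for the renormalized mass. We use $u\otimes\Psi_0-2i\sum_j\partial_ju\otimes\phi_j$. This is the corrector ansatz of homogenization theory \cite{BLP}, and it is close to the trial states of \cite{BCVV}. Its energy is given by an exact formula, in which the logarithm comes from $\|\phi_j\|^2$, much as in Welton's picture of the Lamb shift \cite{Welton}. Because of the gap, a variant of Temple's inequality \cite{Temple} shows that this energy is the ground state energy up to $O(\alpha^5)$.

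Section~\ref{sec:model} defines the model and states the theorem. Section~\ref{sec:soft} contains the first step, Sections~\ref{sec:rest} and~\ref{sec:mass} the second, and Section~\ref{sec:proof} the third.

\section{The model}\label{sec:model}

We use the model and the units of \cite{BCVV}. To avoid polarization vectors, we write the one-photon space as
\[
 \gh=\{f\in L^2(\R^3;\C^3):\ k\cdot f(k)=0\}.
\]
Let $\gF$ be the bosonic Fock space over $\gh$, with vacuum $\vac$ and creation and annihilation operators $a^*(f)$, $a(f)$. The projection onto the $n$-photon sector is $\pi^n$, and $\pi^{\geq1}=1-\pi^0$. The field energy and momentum are $H_f=\d\Gamma(|k|)$ and $P_f=\d\Gamma(k)$, and
\[
 D=H_f+P_f^2 .
\]
The ultraviolet cutoff is a fixed real $C^1$ function $\chi$ on $[0,\infty)$, supported in $[0,\Lambda]$, with $\chi(0)=1$. With $\mathbf e_1,\mathbf e_2,\mathbf e_3$ the standard basis of $\R^3$, put
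\[
 G_j(k)=\frac{\chi(|k|)}{2\pi|k|^{1/2}}\Big(\mathbf e_j-\frac{k_jk}{|k|^2}\Big),\qquad
 A_j^+=a^*(G_j),\quad A_j^-=a(G_j),\quad A=A^++A^- .
\]
Then $\sum_jk_jG_j=0$, and for real radial functions $F$,
\begin{equation}\label{eq:radial}
 \la G_i,F(|k|)G_j\ra=\frac{2\delta_{ij}}{3\pi}\int_0^\infty t\,\chi(t)^2F(t)\,\d t .
\end{equation}

Let $g=\sqrt\alpha$, $P=-i\nabla_x$, $h=P^2-\alpha/|x|$ and $A(x)=e^{-ix\cdot P_f}Ae^{ix\cdot P_f}$. The Pauli--Fierz Hamiltonian on $L^2(\R^3)\otimes\gF$ is $:\!(P-gA(x))^2\!:+H_f-\alpha/|x|$. The sign of $g$ is immaterial, and normal ordering subtracts the constant $\alpha\sum_j\|G_j\|^2$. Conjugation by $e^{ix\cdot P_f}$ turns this operator into
\begin{equation}\label{eq:H}
 H=\ :\!(P-v)^2\!:+H_f-\frac{\alpha}{|x|}=h+T(0)-2P\cdot v,\qquad v=P_f+gA .
\end{equation}
Here
\begin{equation}\label{eq:T0}
\begin{gathered}
 T(0)=\ :\!v^2\!:+H_f=D+gI_1+\alpha I_2,\\
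 I_1=2(A^+\cdot P_f+P_f\cdot A^-),\qquad I_2=2A^+\cdot A^-+A^+\cdot A^++A^-\cdot A^-
\end{gathered}
\end{equation}
is the self-energy operator at total momentum zero. For small $\alpha$, the operators $H$ and $T=H+\alpha/|x|$ are defined as closed forms on the form domain of $(P-P_f)^2+H_f$; see the proof of Lemma~\ref{lem:form}. We set
\[
 \Sigma=\inf\spec H,\qquad \Sigma_0=\inf\spec T .
\]

To state the result, let $f_j=G_j/(|k|+|k|^2)$ and $d_{ij}=a(k_if_j)$, and define the two-photon vectors
\begin{equation}\label{eq:PhiW}
 \Phi=-D^{-1}A^+\cdot A^+\vac,\qquad
 W_j=P_f^j\Phi-2\sum_i d_{ij}^*A_i^+\vac,\qquad \theta_j=D^{-1}W_j .
\end{equation}
Note that $|k_if_j|\leq|G_j|$, and that $D\geq2(|k||k'|)^{1/2}$ on the two-photon sector. The kernels, all supported in $|k|,|k'|\leq\Lambda$, therefore satisfy
\begin{equation}\label{eq:kernels}
 |W_j|+|d_{ij}^*d_{ij}^*\vac|\leq C(|k||k'|)^{-1/2},\qquad
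 |\Phi|+|\theta_j|\leq C(|k||k'|)^{-1}.
\end{equation}
In particular they are square integrable.

\begin{theorem}\label{thm:main}
As $\alpha\to0$,
\[
 \Sigma_0-\Sigma=\frac{\alpha^2}{4}+e^{(1)}\alpha^3+e^{(2)}\alpha^4+e^{(3)}\alpha^5\log\alpha^{-1}+O(\alpha^5),
\]
where
\begin{gather*}
 e^{(1)}=\frac{2}{3\pi}\int_0^\infty\frac{\chi(t)^2}{1+t}\,\d t,\qquad\qquad e^{(3)}=-\frac{4}{3\pi},\\
 e^{(2)}=\frac13\sum_j\|D^{-1/2}W_j\|^2-\frac23\Re\sum_{i,j}\la d_{ij}^*d_{ij}^*\vac,\Phi\ra .
\end{gather*}
\end{theorem}

\begin{remark}\label{rem:constants}
Let $u_1$ be the normalized ground state of $h_1=-\Delta-1/|x|$, let $Q_1^\perp$ project onto its orthogonal complement, and let $a_0=2e^{(1)}$. Appendix~\ref{app} shows that, in the format of \cite{BCVV},
\begin{align}
 e^{(2)}&=\frac23\Re\sum_j\la A_j^-\Phi,D^{-1}A_j^+\vac\ra+\frac13\sum_j\|D^{-1/2}W_j\|^2\label{eq:e2long}\\
 &\quad-\frac23\sum_j\|A^-D^{-1}A_j^+\vac\|^2+4a_0^2\|(h_1+\tfrac14)^{-1/2}Q_1^\perp\Delta u_1\|^2,\notag\\
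 e^{(3)}&=-\frac{16}{3\pi}\|(h_1+\tfrac14)^{1/2}\nabla u_1\|^2.\label{eq:e3long}
\end{align}
Theorem~2.1 in the arXiv version of \cite{BCVV} differs from this as follows.
\begin{enumerate}
\item[(i)] Its $e^{(1)}$ has the prefactor $2/\pi$. This was corrected to $2/(3\pi)$ in \cite{BV}.
\item[(ii)] Its $e^{(2)}$ is \eqref{eq:e2long} with $-\Phi$ in place of $\Phi$ (also inside $W_j$), and with $\chi$ in place of $\chi^2$ in the integral for $a_0$.
\item[(iii)] Its $e^{(3)}$ lacks the factor $16$. Our value agrees with Bethe's leading term $\frac{4}{3\pi}m\alpha^5\log\alpha^{-2}$ for the upward shift of the ground state, at the mass $m=1/2$ used here.
\end{enumerate}
\end{remark}

\section{Bounds on the contribution of soft photons}\label{sec:soft}

For $0<\sigma<\Lambda$, let $\gh_\sigma\subset\gh$ consist of the functions supported in $\sigma\leq|k|\leq\Lambda$. Then $\gF=\gF_\sigma\otimes\gF'$, where $\gF_\sigma$ and $\gF'$ are the Fock spaces over $\gh_\sigma$ and its orthogonal complement. Define $H_\sigma$ on $L^2(\R^3)\otimes\gF_\sigma$ and $T_\sigma(0)$ on $\gF_\sigma$ by \eqref{eq:H} and \eqref{eq:T0}, with $G_j$ replaced by its component $G_j^\sigma$ in $\gh_\sigma$. Put
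\[
 E=\inf\spec H_\sigma,\qquad E_0=\inf\spec T_\sigma(0).
\]

\begin{lemma}\label{lem:soft}
There is a constant $C$, depending only on $\chi$, such that
\[
 0\leq E-\Sigma\leq C\alpha\sigma^2,\qquad 0\leq E_0-\Sigma_0\leq C\alpha\sigma^2 .
\]
\end{lemma}

We use the Trotter--Kato formula \cite{KM}: if $S_1,\dots,S_r$ are nonnegative self-adjoint operators whose form sum $S$ is densely defined, then $(e^{-tS_1/n}\cdots e^{-tS_r/n})^n$ converges strongly to $e^{-tS}$.

\begin{proof}
Trial states with the vacuum in $\gF'$ give $\Sigma\leq E$. They also give $\Sigma_0\leq E_0$, if we take a product with an electron wave function $w$ and let $\|Pw\|\to0$.

For the other direction, let a tilde denote the operators without normal ordering. Since $\sum_j\|G_j-G_j^\sigma\|^2\leq C\sigma^2$, it suffices to show that
\begin{equation}\label{eq:dia}
 \inf\spec\widetilde H\geq\inf\spec\widetilde H_\sigma,\qquad
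 \inf\spec\widetilde T\geq\inf\spec\widetilde T_\sigma(0).
\end{equation}
We may replace the Coulomb potential by the bounded potential $V=-\min(\alpha/|x|,m)$, because the infima converge monotonically as $m\to\infty$.

Vectors with finitely many photons and bounded momenta are analytic vectors for $v_j$ and for its parts $v_j^\sigma$, $v_j'$ in $\gF_\sigma$, $\gF'$. So these operators are essentially self-adjoint there, and
\begin{equation}\label{eq:factor}
 e^{is(P_j-v_j)}=e^{isP_j}\otimes e^{-isv_j^\sigma}\otimes e^{-isv_j'} .
\end{equation}
As $A_j$ is $H_f^{1/2}$-bounded, $\widetilde H$ is the form sum of the operators $(P_j-v_j)^2$, $H_f$ and $V$.

Let $\mathfrak r=\{f\in\gh_\sigma: f(-k)=\overline{f(k)}\}$. This real subspace contains $G_j^\sigma$ and is invariant under multiplication by $e^{isk_j}$ and $e^{-t|k|}$. Scalar products in $\mathfrak r$ are real, and $\mathfrak r+i\mathfrak r=\gh_\sigma$. Let $\mathcal C\subset\gF_\sigma$ be the closed convex cone generated by the coherent states $e^{i(a^*(f)+a(f))}\vac$ with $f\in\mathfrak r$. These states are total in $\gF_\sigma$, and the scalar product of two of them is $e^{-\|f-f'\|^2/2}>0$. Each of $e^{-tH_f}$, $e^{isP_f^j}$ and $e^{isA_j}$ maps such a state to a positive multiple of another one. Hence these operators preserve $\mathcal C$, and by Trotter's formula so does $e^{isv_j^\sigma}$.

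Take $\psi=w\otimes\xi\otimes\eta$ with $w\geq0$, $\xi\in\mathcal C$ and $\|\eta\|=1$. In the Trotter--Kato approximation to $\la\psi,e^{-t\widetilde H}\psi\ra$, write each factor $e^{-t(P_j-v_j)^2/n}$ as a Gaussian average of the unitaries \eqref{eq:factor}. The approximation becomes an average of products
\[
 \la w,Y_1w\ra\,\la\xi,Y_2\xi\ra\,\la\eta,Y_3\eta\ra .
\]
Here $Y_1$ is a product of translations and factors $e^{-tV/n}$, the operator $Y_2$ preserves $\mathcal C$, and $Y_3$ is a contraction. The first two factors are thus nonnegative, and the third has modulus at most $1$. Replacing the third by $1$ gives the Trotter--Kato approximation for $\widetilde H_\sigma$. Therefore
\[
 \la\psi,e^{-t\widetilde H}\psi\ra\leq\la w\otimes\xi,e^{-t\widetilde H_\sigma}w\otimes\xi\ra
 \leq e^{-t\inf\spec\widetilde H_\sigma}\|\psi\|^2\qquad(t>0).
\]
So the spectral measure of $\psi$ for $\widetilde H$ vanishes below $\inf\spec\widetilde H_\sigma$. Such vectors $\psi$ are total, which proves the first inequality in \eqref{eq:dia}.

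If $V=0$, we can also replace the first factor by its upper bound $\|w\|^2$. What remains is the approximation for $\widetilde T_\sigma(0)$, and the second inequality follows in the same way.
\end{proof}

\section{Estimates on the electron at rest and on the spectral gap}\label{sec:rest}

We write $X\lesssim Y$ if $X\leq CY$ for all small $\alpha$, with $C$ depending only on $\chi$. We use the standard bounds $|P_f|\leq H_f$ and
\begin{equation}\label{eq:standard}
\begin{gathered}
 \|H_f^{s}a(f)\xi\|\leq\||k|^{-1/2}f\|\,\|H_f^{s+1/2}\xi\|\qquad(s=0,\tfrac12),\\
 \|a^*(f)\xi\|^2=\|a(f)\xi\|^2+\|f\|^2\|\xi\|^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:form}
There is a constant $C_0$, independent of $\sigma$, such that for small $\alpha$
\[
 H_\sigma\geq\tfrac12\big((P-P_f)^2+H_f\big)-C_0\alpha^2,\qquad T_\sigma(0)\geq\tfrac12D-C_0\alpha^2 .
\]
\end{lemma}

\begin{proof}
Let $p=P-P_f$. By transversality, with or without the infrared cutoff,
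\[
 H=p^2+H_f-4g\Re(p\cdot A^-)+\alpha I_2-\alpha/|x| .
\]
For a unit vector $\psi$, let $s=\|p\psi\|$ and $t=\|H_f^{1/2}\psi\|$. Hardy's inequality holds for $p=e^{ix\cdot P_f}Pe^{-ix\cdot P_f}$. Together with \eqref{eq:standard}, it bounds the modulus of the expectation of the last three terms by
\[
 C(gst+\alpha t^2+\alpha t+\alpha s)\leq\tfrac12(s^2+t^2)+C_0\alpha^2 .
\]
For $T_\sigma(0)$, take $p=-P_f$ and omit the Coulomb term.
\end{proof}

We now fix
\begin{equation}\label{eq:sigma}
 \sigma=M\alpha^2,\qquad M=8(C_0+1).
\end{equation}
From here to the end of Section~\ref{sec:proof} we work in $\gF_\sigma$ and drop the index $\sigma$. Thus $G_j$, $f_j$, $d_{ij}$, $\Phi$, $W_j$ and $\theta_j$ are restricted to momenta in $\sigma\leq|k|\leq\Lambda$. The constants $e^{(i)}$ keep their meaning. Put
\[
 K=T(0)-E_0,\qquad \|\xi\|_\pm=\|(H_f+\alpha^2)^{\pm1/2}\xi\| .
\]
The two norms are dual to each other. From \eqref{eq:standard} and duality,
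\begin{equation}\label{eq:pm}
\begin{gathered}
 \alpha\|\xi\|\leq\|\xi\|_+,\qquad \alpha\|\xi\|_-\leq\|\xi\|,\qquad \|P_f^j\xi\|_-\leq\|H_f^{1/2}\xi\|,\\
 \|A_j^+\xi\|_-+\|d_{ij}^*\xi\|_-\lesssim\|\xi\|,\qquad \|v_j\xi\|_-\lesssim g^{-1}\|\xi\|_+ .
\end{gathered}
\end{equation}
Likewise we have the standard relative bounds
\begin{equation}\label{eq:I}
\begin{gathered}
 \|I_1\xi\|\lesssim\|D\xi\|,\qquad\|I_2\xi\|\lesssim\|D\xi\|+\|\xi\|,\\
 |\la\eta,I_1\xi\ra|\lesssim\|D^{1/2}\eta\|\,\|D^{1/2}\xi\| .
\end{gathered}
\end{equation}
So $T(0)$ is self-adjoint on the domain of $D$, and the vectors with finitely many photons form a core. On each fixed photon sector, $H_f$, $P_f$, $A^\pm$, $d_{ij}$ and $d_{ij}^*$ are bounded uniformly in $\alpha$. For a two-photon vector $\xi$, the vector $A^-\cdot A^-\xi$ is a multiple of $\vac$, and every other term of $I_1$ and $I_2$ begins with $A^+$ or $P_f$. Hence, by \eqref{eq:pm},
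\begin{equation}\label{eq:two}
 \|I_1\xi\|_-+\|\pi^{\geq1}I_2\xi\|_-\lesssim\|\xi\|\qquad\text{if }\xi=\pi^2\xi .
\end{equation}

Two symmetries will be used. First, write $\xi=\xi^\ev+\xi^\od$ for the parts of $\xi$ with even and odd photon number. The operator $I_1$ exchanges these parts, while $D$ and $I_2$ preserve them. Second, let $R$ be the second quantization of $f(k)\mapsto-f(-k)$. Conjugation by $R$ changes the signs of $P_f$, $A^\pm$ and $v$, and fixes $T(0)$ and $d_{ij}$.

\begin{lemma}\label{lem:gs}
We have $-C_0\alpha^2\leq E_0\leq0$, and $E_0$ is a simple eigenvalue of $T(0)$. It has an eigenvector $\Psi_0=\vac+\alpha\Phi+\rho$ with $\rho\perp\vac$, $R\Psi_0=\Psi_0$ and
\begin{equation}\label{eq:rho}
 \|\rho\|_++\|H_f\rho\|\lesssim g^3,\qquad\|\rho^\ev\|_+\lesssim g^4 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $E_0$ follow from Lemma~\ref{lem:form} and $\la\vac,T(0)\vac\ra=0$. Since $H_f\geq M\alpha^2$ on $\vac^\perp$, Lemma~\ref{lem:form} also gives
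\begin{equation}\label{eq:coercive}
 \la\xi,K\xi\ra\geq\la\xi,T(0)\xi\ra\geq\tfrac14\|D^{1/2}\xi\|^2\geq\tfrac18\|\xi\|_+^2\qquad(\xi\perp\vac).
\end{equation}
By the min-max principle, $E_0$ is a simple eigenvalue, and its eigenvector is not orthogonal to $\vac$. We normalize it by $\la\vac,\Psi_0\ra=1$. Then $R\Psi_0=\Psi_0$ by uniqueness.

The definition of $\Phi$ turns $K\Psi_0=0$ into
\begin{equation}\label{eq:Krho}
 K\rho=E_0\vac-g^3I_1\Phi-\alpha(\alpha I_2-E_0)\Phi .
\end{equation}
By \eqref{eq:two} and \eqref{eq:pm}, the odd part of the right side is $O(g^3)$ in the norm $\|\cdot\|_-$. Its even part, with the vacuum component removed, is $O(g^4)$. Pairing \eqref{eq:Krho} with $\rho$ and using \eqref{eq:coercive} gives $\|\rho\|_+\lesssim\|D^{1/2}\rho\|\lesssim g^3$. Pairing it with $\rho^\ev$ and using \eqref{eq:I} then gives
\[
 \tfrac14\|D^{1/2}\rho^\ev\|^2\leq\la\rho^\ev,K\rho\ra-g\la\rho^\ev,I_1\rho^\od\ra\lesssim g^4\|D^{1/2}\rho^\ev\| .
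\]
Finally, $\|K\rho\|\lesssim g^3$ by \eqref{eq:Krho}. So \eqref{eq:I} yields $\|D\rho\|\lesssim\|K\rho\|+\alpha\|\rho\|\lesssim g^3$.
\end{proof}

With \eqref{eq:pm} and $v_j\vac=gA_j^+\vac$, the lemma implies
\begin{equation}\label{eq:conseq}
\begin{gathered}
 \|\Psi_0-\vac\|\lesssim g,\qquad\|\Psi_0-\vac\|_+\lesssim\alpha,\qquad\|\Psi_0\|^2=1+O(\alpha),\\
 \|v_j\Psi_0\|_-\lesssim g,\qquad\la\Psi_0,v_j\Psi_0\ra=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:gap}
The operator $H-E_0$ has at most one point of spectrum below $-\alpha^2/8$.
\end{lemma}

\begin{proof}
Let $\psi$ be in the form domain of $P^2+D$, which is a form core for $H$. Write $\psi=w\otimes\Psi_0+\psi'$ with $\psi'(x)\perp\Psi_0$ for almost every $x$. Then $|\la\vac,\psi'(x)\ra|\lesssim g\|\psi'(x)\|$, so $\|H_f^{1/2}\psi'\|^2\geq\frac12M\alpha^2\|\psi'\|^2$. By Lemma~\ref{lem:form} and \eqref{eq:sigma},
\[
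 \la\psi',(H-E_0)\psi'\ra\geq\tfrac14\|\psi'\|_+^2 .
\]
Now \eqref{eq:H} and \eqref{eq:conseq} give
\begin{align*}
 \la\psi,(H-E_0)\psi\ra
 &\geq\|\Psi_0\|^2\la w,hw\ra-4\Re\sum_j\la P_jw\otimes v_j\Psi_0,\psi'\ra+\tfrac14\|\psi'\|_+^2\\
 &\geq\|\Psi_0\|^2\la w,(h-C\alpha P^2)w\ra .
\end{align*}
The second eigenvalue of $h-C\alpha P^2$ is $-\alpha^2/(16(1-C\alpha))>-\alpha^2/8$. Hence $H-E_0+\alpha^2/8$ is bounded below by an operator of rank one, and the min-max principle applies.
\end{proof}

\section{Estimate of the renormalized mass}\label{sec:mass}

Let $\ell=(\log\alpha^{-1})^{1/2}$. By \eqref{eq:radial} and \eqref{eq:sigma},
\begin{equation}\label{eq:f}
\begin{gathered}
 \la G_i,f_j\ra=b\,\delta_{ij}\ \text{ with }\ b=e^{(1)}+O(\alpha^2),\qquad
 \|f_j\|^2=\frac{4}{3\pi}\ell^2+O(1),\\
 \||k|^{1/2}f_j\|\lesssim1,\qquad\||k|^{-1/4}f_j\|\lesssim g^{-1},\qquad\||k|^{-1/2}f_j\|\lesssim\alpha^{-1}.
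\end{gathered}
\end{equation}

\begin{definition}\label{def:phi}
Let $B_j=a^*(f_j)-a(f_j)$ and $F_j(\phi)=2\Re\la\phi,v_j\Psi_0\ra-\la\phi,K\phi\ra$. Set
\[
 \phi_j=gB_j\Psi_0+\alpha\theta_j,\qquad\mu=\frac{4}{3\|\Psi_0\|^2}\sum_jF_j(\phi_j).
\]
\end{definition}

\begin{proposition}\label{prop:phi}
The vectors $\phi_j$ lie in the domain of $D$, and
\begin{enumerate}
\item[(a)] $\|K\phi_j-v_j\Psi_0\|_-\lesssim g^3$;
\item[(b)] $(1-\mu)^{-1}=1+4e^{(1)}\alpha+4e^{(2)}\alpha^2+O(\alpha^3)$;
\item[(c)] $\|v_i\phi_j-\frac\mu4\delta_{ij}\Psi_0\|_-\lesssim g$;
\item[(d)] $\|\phi_j\|^2=\frac{4}{3\pi}\alpha\log\alpha^{-1}+O(\alpha)$ and $\|(H_f+\alpha^2)^{-1/4}\phi_j\|\lesssim1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1: Commutators.} On vectors with finitely many photons,
\[
 X_{ij}:=[v_i,B_j]=d_{ij}^*+d_{ij}+2gb\,\delta_{ij},\qquad [X_{ij},B_j]=2\la k_if_j,f_j\ra=0 .
\]
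Since $K$ equals $v^2+H_f$ up to a constant, it follows that
\begin{align}
 [K,B_j]&=\sum_i(v_iX_{ij}+X_{ij}v_i)+a^*(|k|f_j)+a(|k|f_j),\label{eq:comm1}\\
 \tfrac12[[K,B_j],B_j]&=\sum_iX_{ij}^2+\la f_j,|k|f_j\ra .\label{eq:comm2}
\end{align}
In \eqref{eq:comm1} move $d_{ij}^*$ to the left and $d_{ij}$ to the right. Because $\sum_ik_iG_i=0$, this produces only the terms $a^*(|k|^2f_j)+a(|k|^2f_j)$. As $(|k|+|k|^2)f_j=G_j$, we obtain
\begin{equation}\label{eq:Z}
 Z_j:=g[K,B_j]-v_j=-P_f^j+2g\sum_i(d_{ij}^*v_i+v_id_{ij})+4\alpha b\,v_j .
\end{equation}
The operators $B_j$, $X_{ij}$, $v_j$ and $Z_j$ are $D$-bounded, and vectors with finitely many photons form a core for $K$. Testing against such vectors shows that $B_j\Psi_0$ is in the domain of $K$, and that
\[
 gKB_j\Psi_0=(v_j+Z_j)\Psi_0 .
\]

\underline{Step 2: Proof of (a).} Let $r_j=K\phi_j-v_j\Psi_0=Z_j\Psi_0+\alpha K\theta_j$. We have $Z_j\vac=2\alpha\sum_id_{ij}^*A_i^+\vac+4g^3bA_j^+\vac$. By the definition \eqref{eq:PhiW} of $W_j=D\theta_j$, the terms of order $\alpha$ cancel, and
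\begin{equation}\label{eq:r}
 r_j=4g^3bA_j^+\vac+\alpha(Z_j+P_f^j)\Phi+\alpha(K-D)\theta_j+Z_j\rho .
\end{equation}
Since $Rr_j=-r_j$, the vector $r_j$ has no vacuum component, and we may apply $\pi^{\geq1}$ to each term. Then the first three terms are $O(g^3)$ in the norm $\|\cdot\|_-$, by \eqref{eq:pm} and \eqref{eq:two}. In the second term we use that $A_i^-d_{ij}\Phi$ is a multiple of $\vac$. For the last term, \eqref{eq:pm}, \eqref{eq:standard} and \eqref{eq:rho} give
\[
 \|Z_j\rho\|_-\lesssim\|\rho\|_++\sum_i\big(g\|v_i\rho\|+\|d_{ij}\rho\|_+\big)\lesssim\|\rho\|_++\|H_f\rho\|\lesssim g^3 .
\]
This proves (a).

The two-photon component of $r_j$ is smaller:
\begin{equation}\label{eq:r2}
 \|\pi^2r_j\|\lesssim\alpha^2 .
\end{equation}
To see this, split $Z_j$ into the part that preserves the parity of the photon number and the part that changes it. These are, respectively,
\[
 (4\alpha b-1)P_f^j+2\alpha\sum_i(d_{ij}^*A_i+A_id_{ij})
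 \quad\text{and}\quad
 2g\sum_i(d_{ij}^*P_f^i+P_f^id_{ij})+4g^3bA_j .
\]
Only sectors with at most four photons contribute to $\pi^2Z_j\rho$. Hence $\|\pi^2Z_j\rho\|\lesssim\|\rho^\ev\|_++g\|\rho\|_+\lesssim\alpha^2$. The first term of \eqref{eq:r} has no two-photon component. To the second and third, only the parity preserving parts of $Z_j+P_f^j$ and $K-D$ contribute, and these are $O(\alpha)$ on the two-photon sector.

\underline{Step 3: Proof of (b).} The functional $F_j$ is quadratic. By \eqref{eq:r2}, and since $\la\theta_j,I_1\theta_j\ra=0$,
\begin{equation}\label{eq:F1}
\begin{split}
 F_j(\phi_j)&=F_j(gB_j\Psi_0)+\alpha^2\la\theta_j,K\theta_j\ra-2\alpha\Re\la\theta_j,r_j\ra\\
 &=F_j(gB_j\Psi_0)+\alpha^2\|D^{-1/2}W_j\|^2+O(\alpha^3).
\end{split}
\end{equation}
The operator $B_j$ is antisymmetric and $K\Psi_0=0$. So Step~1, extended to $\Psi_0$ by continuity in the graph norm of $D$, gives
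\begin{align*}
 2\Re\la B_j\Psi_0,v_j\Psi_0\ra&=\la\Psi_0,X_{jj}\Psi_0\ra,\\
 \la B_j\Psi_0,KB_j\Psi_0\ra&=\sum_i\|X_{ij}\Psi_0\|^2+\la f_j,|k|f_j\ra\|\Psi_0\|^2 .
\end{align*}
Sum over $j$ and normal order $X_{ij}^2$. Using $\sum_jd_{jj}=0$ and $\la f_j,(|k|+|k|^2)f_j\ra=b$, we find the exact identity
\begin{equation}\label{eq:F2}
\begin{split}
 \sum_jF_j(gB_j\Psi_0)={}&(3\alpha b-12\alpha^2b^2)\|\Psi_0\|^2\\
 &-2\alpha\sum_{i,j}\big(\|d_{ij}\Psi_0\|^2+\Re\la d_{ij}^*\Psi_0,d_{ij}\Psi_0\ra\big).
\end{split}
\end{equation}
Let $d=d_{ij}$ and $\xi=\alpha\Phi+\rho^\ev$, so that $\Psi_0=\vac+\xi+\rho^\od$. By \eqref{eq:standard} and \eqref{eq:rho},
\[
 \|d\xi\|+\|d^*\xi\|\lesssim\alpha,\qquad\|d\rho^\ev\|\lesssim\alpha^2,\qquad
 \|d\rho^\od\|\lesssim g^3,\qquad\|d^*\rho^\od\|\lesssim g .
\]
Thus $\|d\Psi_0\|^2=O(\alpha^2)$. Since even and odd vectors are orthogonal, we also get
\begin{align*}
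 \la d^*\Psi_0,d\Psi_0\ra&=\la d^*\vac,d\xi\ra+\la d^*\xi,d\xi\ra+\la d^*\rho^\od,d\rho^\od\ra\\
 &=\alpha\la d^*d^*\vac,\Phi\ra+O(\alpha^2).
\end{align*}
By \eqref{eq:kernels}, the integrands of $\|D^{-1/2}W_j\|^2$ and $\la d^*d^*\vac,\Phi\ra$ are $O((|k||k'|)^{-3/2})$. The infrared cutoff therefore changes these numbers only by $O(\sigma^{3/2})$. With \eqref{eq:F1}, \eqref{eq:F2} and $\|\Psi_0\|^2=1+O(\alpha)$, we conclude that
\[
 \mu=4\alpha b-16\alpha^2b^2+4\alpha^2e^{(2)}+O(\alpha^3).
\]
As $b=e^{(1)}+O(\alpha^2)$, this is (b).

\underline{Step 4: Proof of (c) and (d).} Identify $f_j$ with the one-photon vector $B_j\vac$, and write
\[
 \phi_j=gf_j+\phi_j',\qquad\phi_j'=g^3B_j\Phi+gB_j\rho+\alpha\theta_j .
\]
By \eqref{eq:standard} and \eqref{eq:f}, $\|B_j\xi\|\lesssim\alpha^{-1}\|H_f^{1/2}\xi\|+\ell\|\xi\|$. Insert $a(k)B_j=B_ja(k)+f_j(k)$ into $\|H_f^{1/2}B_j\xi\|^2=\int|k|\,\|a(k)B_j\xi\|^2\d k$. This gives
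\[
 \|H_f^{1/2}B_j\xi\|\lesssim\alpha^{-1}\|H_f\xi\|+\ell\|H_f^{1/2}\xi\|+\|\xi\| .
\]
By \eqref{eq:rho}, $\|B_j\rho\|\lesssim g\ell$ and $\|B_j\rho\|_+\lesssim g$. Also $\|B_j\Phi\|_+\lesssim\|B_j\Phi\|\lesssim\|f_j\|\lesssim\ell$, since $\Phi$ has two photons. Hence
\[
 \|\phi_j'\|\lesssim\alpha\ell,\qquad\|\phi_j'\|_+\lesssim\alpha .
\]
The first bound and \eqref{eq:f} give (d). For (c), write
\[
 v_i\phi_j-\tfrac\mu4\delta_{ij}\Psi_0
 =gP_f^if_j+\alpha A_i^+f_j+v_i\phi_j'+\delta_{ij}\big(\alpha b\,\vac-\tfrac\mu4\Psi_0\big).
\]
By \eqref{eq:pm}, the $\|\cdot\|_-$ norms of the first three terms are $O(g)$, $O(\alpha\ell)$ and $O(g)$. The last term has norm $O(g^3)$, by (b) and \eqref{eq:conseq}. Its $\|\cdot\|_-$ norm is therefore $O(g)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:phi}(b), $0<\mu\lesssim\alpha$ for small $\alpha$. The operator $(1-\mu)P^2-\alpha/|x|$ has the normalized ground state $u$ and the ground state energy $-e_\mu$, where
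\[
 u(x)=\pi^{-1/2}\beta^{3/2}e^{-\beta|x|},\qquad\beta=\frac{\alpha}{2(1-\mu)},\qquad e_\mu=\frac{\alpha^2}{4(1-\mu)} .
\]
Direct differentiation gives $(h+e_\mu)u=\mu P^2u$ and, as distributions,
\[
 w_j:=(h+e_\mu)P_ju=\Big(\frac{2}{|x|^2}+\frac{2\mu\beta}{|x|}-\mu\beta^2\Big)P_ju .
\]
Since $\la u,|x|^{-1}u\ra=\beta$ and $\la u,|x|^{-2}u\ra=2\beta^2$, we have
\begin{equation}\label{eq:u}
\begin{gathered}
 \la P_iu,P_ju\ra=\tfrac13\beta^2\delta_{ij},\qquad\la P_iu,w_j\ra=\tfrac13(4+\mu)\beta^4\delta_{ij},\\
 \|P_iP_ju\|\lesssim\alpha^2,\qquad|w_j(x)|\lesssim\alpha^{5/2}|x|^{-2}.
\end{gathered}
\end{equation}
Define
\begin{gather*}
 L=H-E_0+e_\mu=(h+e_\mu)+K-2P\cdot v,\qquad\cN=(P-P_f)^2+H_f+\alpha^2,\\
 \Psi=u\otimes\Psi_0+2\sum_jP_ju\otimes\phi_j .
\end{gather*}
The vector $\Psi$ is in the form domain of $P^2+D$, hence in that of $L$. By \eqref{eq:conseq} and Proposition~\ref{prop:phi}(d), $\|\Psi\|^2=1+O(\alpha)$.

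\subsection{The energy of the trial state}
Terms with an odd number of factors $P$ vanish, because $u$ is even. By \eqref{eq:u},
\[
 \la\Psi,L\Psi\ra=\mu\beta^2\|\Psi_0\|^2-\tfrac43\beta^2\sum_jF_j(\phi_j)+\tfrac43(4+\mu)\beta^4\sum_j\|\phi_j\|^2 .
\]
The first two terms cancel, by the definition of $\mu$. Proposition~\ref{prop:phi}(d) then gives
\begin{equation}\label{eq:energy}
 \la\Psi,L\Psi\ra=\frac{4}{3\pi}\alpha^5\log\alpha^{-1}+O(\alpha^5).
\end{equation}

\subsection{Estimate of the residual}
In the dual of the form domain of $L$,
\begin{align*}
 L\Psi={}&2\sum_jP_ju\otimes(K\phi_j-v_j\Psi_0)
 -4\sum_{i,j}P_iP_ju\otimes\big(v_i\phi_j-\tfrac\mu4\delta_{ij}\Psi_0\big)\\
 &+2\sum_jw_j\otimes\phi_j .
\end{align*}
We claim that
\begin{equation}\label{eq:residual}
 \|\cN^{-1/2}L\Psi\|^2\lesssim\alpha^5 .
\end{equation}
For the first two sums, use $\|\cN^{-1/2}(w\otimes\xi)\|\leq\|w\|\,\|\xi\|_-$. By \eqref{eq:u} and Proposition~\ref{prop:phi}(a),(c), their contributions to $\|\cN^{-1/2}L\Psi\|$ are $O(\alpha g^3)$ and $O(\alpha^2g)$, as required.

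For the third sum, diagonalize the commuting operators $P_f$ and $H_f+\alpha^2$, and call their values $q$ and $\omega$. The kernel of $((P-q)^2+\omega)^{-1}$ has the same modulus as the positive kernel of $(P^2+\omega)^{-1}$. The Fourier transform of $|x|^{-2}$ is a multiple of $|p|^{-1}$. So by \eqref{eq:u},
\[
 \la w_j,((P-q)^2+\omega)^{-1}w_j\ra\lesssim\alpha^5\int_{\R^3}\frac{\d p}{p^2(p^2+\omega)}\lesssim\alpha^5\omega^{-1/2}.
\]
Therefore
\[
 \|\cN^{-1/2}(w_j\otimes\phi_j)\|^2\lesssim\alpha^5\|(H_f+\alpha^2)^{-1/4}\phi_j\|^2\lesssim\alpha^5
\]
by Proposition~\ref{prop:phi}(d). This proves \eqref{eq:residual}.

\subsection{Concluding the proof}
Let $\lambda=\inf\spec L=E-E_0+e_\mu$ and $c=(C_0+1)\alpha^2$. Lemma~\ref{lem:form} gives $L+c\geq\frac12\cN$, and in particular $\lambda>-c$. Since $e_\mu\geq\alpha^2/4$, Lemma~\ref{lem:gap} shows that every $t\in\spec L$ other than $\lambda$ satisfies $t\geq\alpha^2/8$. For such $t$ we have $t-\lambda\leq t+c\lesssim t$. Hence
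\[
 0\leq t-\lambda\lesssim\frac{t^2}{t+c}\qquad\text{for all }t\in\spec L .
\]
The spectral theorem and \eqref{eq:residual} now yield
\[
 0\leq\la\Psi,(L-\lambda)\Psi\ra\lesssim\|(L+c)^{-1/2}L\Psi\|^2\leq2\|\cN^{-1/2}L\Psi\|^2\lesssim\alpha^5 .
\]
With \eqref{eq:energy}, this gives $\lambda=\frac{4}{3\pi}\alpha^5\log\alpha^{-1}+O(\alpha^5)$. By Lemma~\ref{lem:soft} and \eqref{eq:sigma},
\[
 \Sigma_0-\Sigma=E_0-E+O(\alpha^5)=\frac{\alpha^2}{4(1-\mu)}-\frac{4}{3\pi}\alpha^5\log\alpha^{-1}+O(\alpha^5).
\]
Inserting Proposition~\ref{prop:phi}(b) completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Comparison of the coefficients}\label{app}

We verify Remark~\ref{rem:constants}. Formula \eqref{eq:u} with $\alpha=1$ and $\mu=0$ gives $\|(h_1+\frac14)^{1/2}\nabla u_1\|^2=\frac14$. This proves \eqref{eq:e3long}.

For \eqref{eq:e2long}, keep the infrared cutoff for the moment, and let $\xi_j=a^*(f_j)^2\vac$. Then
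\[
 D\xi_j=2A_j^+f_j+2\sum_id_{ij}^*d_{ij}^*\vac,\qquad
 \la D\xi_j,\Phi\ra=-\la\xi_j,A^+\cdot A^+\vac\ra=-2b^2 .
\]
Since $f_j=D^{-1}A_j^+\vac$, summing over $j$ gives
\begin{equation}\label{eq:identity}
 -\frac23\Re\sum_{i,j}\la d_{ij}^*d_{ij}^*\vac,\Phi\ra=\frac23\Re\sum_j\la A_j^-\Phi,D^{-1}A_j^+\vac\ra+2b^2 .
\end{equation}
By \eqref{eq:kernels} and dominated convergence we may let $\sigma\to0$, so that $b=e^{(1)}$. The third term of \eqref{eq:e2long} equals $-2b^2$. The lowest eigenvalue of $h_1+s\Delta$ is $-1/(4(1-s))$, and comparison with second order perturbation theory in $s$ gives $\|(h_1+\frac14)^{-1/2}Q_1^\perp\Delta u_1\|^2=\frac14$. So the fourth term of \eqref{eq:e2long} equals $4b^2$, and \eqref{eq:e2long} follows from \eqref{eq:identity}.

Finally, consider the energy formula at the end of Section~9 of \cite{BCVV}, before the coefficients are substituted. Its vectors $\Phi_*^2$ and $W_i$ are our $\Phi$ and $W_i$. Its terms of order $\alpha^4$ contribute the four terms of \eqref{eq:e2long} to the binding energy, with the signs shown there. The remaining correction is the quantity called $\|\Phi_\sharp^{u_\alpha}\|_\sharp^2$ there.

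To evaluate it, let $\nu$ be the sum over $j$ of the spectral measures of $h_1+\frac14$ in the vectors $\partial_ju_1$. It is supported in $[\frac3{16},\infty)$, and its mass and first moment both equal $\frac14$. By \eqref{eq:radial} and scaling,
\begin{align*}
 \|\Phi_\sharp^{u_\alpha}\|_\sharp^2
 &=\frac{8\alpha^3}{3\pi}\iint\frac{t\,\chi(t)^2}{t+t^2+\alpha^2s}\,\d t\,\d\nu(s)\\
 &=e^{(1)}\alpha^3-\frac{8\alpha^5}{3\pi}\int s\int_0^\infty\frac{\chi(t)^2\,\d t}{(1+t)(t+t^2+\alpha^2s)}\,\d\nu(s).
\end{align*}
The last inner integral, divided by $\log\alpha^{-1}$, is uniformly bounded and tends to $2$ for each $s$. The whole expression is therefore
\[
 e^{(1)}\alpha^3-\frac{4}{3\pi}\alpha^5\log\alpha^{-1}+o(\alpha^5\log\alpha^{-1}),
\]
in agreement with Theorem~\ref{thm:main}.

\end{document}
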